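\documentclass{amsart}
\usepackage{amssymb,cmll,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\D}{^{\bullet}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\ulcorner #1\urcorner}
\newcommand{\lto}{\multimap}
\newcommand{\letin}[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }
\newcommand{\PS}{\textup{PSPACE}}

\title{Polycategories and the dependency of diagrams in closed categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that it is decidable whether the commutativity of finitely many diagrams of canonical natural transformations in a symmetric monoidal closed category forces that of another, and likewise for $*$-autonomous categories.
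The problem lies in PSPACE, and is PSPACE-complete when diagrams may mention constant objects.
The proof regards both kinds of category as birepresentable polycategories, and uses universal morphisms to eliminate the objects at which a hypothesis is instantiated.
We also show that no finite set of diagrams axiomatizes full coherence for either kind of category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A coherence theorem describes the diagrams that commute in every category of a given kind.
For symmetric monoidal closed categories (\emph{closed categories}, for short), Kelly and Mac Lane~\cite{KM} attached to each canonical natural transformation a \emph{graph} pairing off its variables, and found that the graph does not always determine the transformation.
Writing $A^*=A\lto I$, their example is the \emph{triple-dual diagram}, which compares $A^{***}\to A^*\to A^{***}$ with the identity.
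Procedures that decide which diagrams commute in all closed categories have been known since the 1970s~\cite{Min,Vor}.

A particular category may satisfy more diagrams than these.
The triple-dual diagram, for instance, fails for vector spaces but holds for finite-dimensional ones.
This leads to two problems, studied by Soloviev and his collaborators~\cite{Sol,MS,EKSMS}.
\begin{itemize}
\item The problem of \emph{dependency of diagrams}. If certain diagrams commute in a closed category, for all values of their variables, which others must commute?
\item The problem of \emph{full coherence}. Which diagrams must be checked in order to know that any two canonical natural transformations with the same graph agree?
\end{itemize}

To our knowledge, no algorithm has been given for the first problem.
There are only finitely many canonical maps of a given type, so a deduction of one diagram from others need only take boundedly many steps.
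The difficulty lies in recognizing a single step.
A hypothesis may be instantiated at arbitrarily complicated objects and then composed with maps that make those objects disappear.
Cut elimination does not bound these objects, since it also destroys the occurrence of the hypothesis.

In this paper we give such an algorithm.
We take our method from Shulman's work on \textsc{lnl} polycategories~\cite{Shu23}, where a morphism has a single list of \emph{entries} and all the multiplicative connectives are cases of one universal property.
Closed and $*$-autonomous categories then differ only in which lists are allowed.
In both, \emph{any} entry of \emph{any} morphism can be replaced by an object representing the remaining entries, through which the morphism factors.
We use this to solve for the unknown objects one at a time, each in terms of the others.
Interleaved with ordinary proof search, this gives a terminating procedure that lists exactly the instances of a hypothesis in a given hom-set.
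It follows that dependency is decidable in polynomial space (Theorem~\ref{thm:main}), and we prove a matching lower bound.

We then turn to the second problem.
We define a distance between proof nets that composition cannot increase, so that a finite set of hypotheses can only move a net by steps of bounded length.
We also exhibit types whose nets fall into two classes arbitrarily far apart.
Consequently, full coherence is not equivalent to any finite set of diagrams, or even to any first-order sentence (Corollary~\ref{cor:basis}).

\section{Polycategories and diagrams}

We need only the linear part of the entries-only framework of~\cite[\S4]{Shu23}.
It is convenient to treat signs as optional structure, as in the $*$-polycategories of~\cite{Hyl}.
Lists are displayed up to permutation throughout.

\begin{defi}
A \textbf{polycategory} $\cP$ has a set of \textbf{entries} with an involution $K\mapsto K\D$, a hom-set $\cP(\Phi)$ for each finite list $\Phi$ of entries, actions by permutations, identities in $\cP(K\D,K)$, and compositions
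\[ \circ_K:\cP(K\D,\Psi)\times\cP(\Phi,K)\to\cP(\Phi,\Psi). \]
Composition is associative, unital, equivariant, and symmetric in its two arguments.
We call $\cP$ \textbf{polarized} if each entry has a sign, reversed by the involution, and every morphism has exactly one positive entry.

A morphism $u\in\cP(\Theta,K)$ is \textbf{universal} in $K$ if composition with $u$ is a bijection $\cP(K\D,\Psi)\to\cP(\Theta,\Psi)$ for every $\Psi$.
\end{defi}

We work in two doctrines at once.
\begin{itemize}
\item In the \textbf{classical doctrine} there are no signs. Every list is called both \textbf{admissible} and a \textbf{sequent}.
\item In the \textbf{closed doctrine} polycategories are polarized. A list is \textbf{admissible} if it has at most one positive entry, and a \textbf{sequent} if it has exactly one.
\end{itemize}
A polycategory is \textbf{birepresentable} if each admissible $\Theta$ has a universal morphism in some $\cP(\Theta,K)$.
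Birepresentable polycategories are equivalent to $*$-autonomous categories in the classical doctrine, and to closed categories in the closed doctrine~\cite[\S4]{Shu23}.

Fix a set of \textbf{atoms}, divided into \textbf{constants} and infinitely many \textbf{variables}.
A \textbf{model} is a birepresentable polycategory with chosen universal morphisms and a chosen entry for each constant (positive, in the closed doctrine).
\textbf{Formulas} are given by
\[ K,L ::= a \mid a\D \mid 1 \mid \bot \mid K\otimes L \mid K\parr L, \]
where $a$ is an atom, with $1\D=\bot$ and $(K\otimes L)\D=K\D\parr L\D$.
The formulas $a$ and $a\D$ are \textbf{literals}.
Occurrences of literals, $1$ and $\bot$ are \textbf{leaves}.

In the closed doctrine we allow only the \textbf{polarized formulas}, defined as follows.
Atoms and $1$ are positive.
A formula $K\otimes L$ is positive if both factors are positive, negative if exactly one is negative, and otherwise forbidden.
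The rules for $a\D$, $\bot$ and $\parr$ are dual.
Thus the positive formulas are the usual shapes of~\cite{KM}, with $I=1$ and $A\lto B=A\D\parr B$.

The \textbf{logical rules} are
\[
\frac{}{\vdash a\D,a}\qquad
\frac{}{\vdash 1}\qquad
\frac{\vdash\Delta}{\vdash\Delta,\bot}\qquad
\frac{\vdash\Delta,K,L}{\vdash\Delta,K\parr L}\qquad
\frac{\vdash\Delta_1,K\quad\vdash\Delta_2,L}{\vdash\Delta_1,\Delta_2,K\otimes L}.
\]
A \textbf{derivation} may also use identities $\vdash K\D,K$ and cuts; it is \textbf{normal} if it uses only logical rules.
By induction, if the conclusion of a normal derivation consists of polarized formulas, then every list in the derivation has exactly one positive entry.

Given a model and an assignment of entries to the variables, every derivation denotes a morphism.
The rules for $1$ and $\otimes$ compose with universal morphisms, and those for $\bot$ and $\parr$ factor through them.
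In particular, each rule commutes with composition along the entries of its contexts $\Delta,\Delta_i$.
In the closed doctrine, assignments and substitutions are always required to preserve signs.

\begin{defi}
A \textbf{canonical map} is a derivation, modulo equality in all models under all assignments.
Canonical maps form the free model $\cF$, whose entries are the formulas.

A \textbf{diagram} is a pair $e,e'\in\cF(\Sigma)$.
It \textbf{commutes} in a model if $e$ and $e'$ agree there under every assignment.
It is \textbf{balanced} if each variable $p$ in $\Sigma$ occurs exactly once as $p$ and once as $p\D$.
A diagram \textbf{depends} on a set $E$ of diagrams if it commutes in every model in which all members of $E$ commute.
A model is \textbf{fully coherent} if every balanced diagram without constants commutes in it.
\end{defi}

A balanced diagram without constants is precisely a pair of canonical natural transformations with the same graph, in the sense of~\cite{KM}.
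We will use the categorical form of cut elimination.

\begin{thm}[\cite{KM,BCST}]\label{thm:cut}
Expansion of identities and elimination of cuts preserve the canonical map denoted by a derivation. Thus every canonical map has a normal derivation.\qed
\end{thm}

For an admissible list $\Theta=(K_1,\dots,K_n)$ of formulas, put
\[ \rep\Theta=K_1\D\otimes(\cdots\otimes(K_n\D\otimes1)). \]
There is a universal morphism $u_\Theta\in\cF(\Theta,\rep\Theta)$, and factoring through it amounts to one $\bot$-rule followed by $n$ $\parr$-rules.
For $b\in\cF(\Theta)$ we write $\nm b\in\cF(\rep\Theta\D)$ for its factorization.

A morphism $h\in\cF(A\D,B)$ can be read as a map $A\to B$ or as a map $B\D\to A\D$.
For a formula $C[-]$ with one hole, functoriality of $\otimes$ and $\parr$ gives $C[h]\in\cF(C[A]\D,C[B])$.
Composing with $C[h]$ is called \textbf{acting by $h$}.
It changes one occurrence of $A$ into $B$ or, if we compose along the other entry, one occurrence of $B\D$ into $A\D$.
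Acting commutes with the logical rules, hence with $\nm{-}$.
By associativity, an action inside a cut formula can be moved to the other side of the cut.

\begin{lem}\label{lem:nat}
Let $t\in\cF(\Phi[x,x\D])$, where $x$ is a literal whose variable occurs only in the two places shown, and let $h\in\cF(A\D,B)$.
Acting by $h$ on $t[A/x]$ in the first place, and on $t[B/x]$ in the second, gives the same element of $\cF(\Phi[B,A\D])$.
\end{lem}
\begin{proof}
This is the naturality of canonical maps.
In a normal derivation of $t$, the two occurrences come from a single axiom.
Move each action up to that axiom.
In both cases the result is the derivation with that axiom replaced by $h$.
\end{proof}

\section{Relation to the literature}

Dependency on the empty set is equality in $\cF$, which is well understood.
We recall the description by rewiring, originating with Trimble~\cite{Tri,BCST}, in the form given by Hughes.

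Call the leaves $a\D,\bot$ \textbf{sources} and the leaves $a,1$ \textbf{targets}.
A \textbf{linking} of $f\in\cF(\Phi)$ is a function from the sources of $\Phi$ to its targets, obtained as follows from some normal derivation of $f$.
Each $a\D$ is sent to its partner in an axiom.
Each $\bot$ is sent to an arbitrarily chosen target in the premise of the rule introducing it.
Linkings on $(\Phi,K)$ and $(K\D,\Psi)$ have a \textbf{path composite}.
To compute it, identify each leaf of $K$ with the corresponding leaf of $K\D$, and apply the two functions alternately until reaching a target of $\Phi$ or $\Psi$.

\begin{thm}[\cite{HugA,HugB}]\label{thm:hughes}
In the classical doctrine:
\begin{enumerate}
\item Two linkings on $\Phi$ belong to the same canonical map if and only if they are joined by a sequence of linkings, each differing from the previous one at a single $\bot$.
\item The path composite of linkings of $f$ and $g$ is a linking of $g\circ f$.\qed
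\end{enumerate}
\end{thm}

The comparison functor from the free closed category to the free $*$-autonomous category is fully faithful~\cite{Shu21}.
Hence, in both doctrines, equality in $\cF$ can be decided in polynomial space by searching for a sequence of rewirings.
In the classical doctrine this is optimal.

\begin{thm}[Heijltjes--Houston~\cite{HH}]\label{thm:HH}
For normal classical derivations without atoms, equality in $\cF$ is the congruence generated by permutations of adjacent rules, and deciding it is \PS-complete.\qed
\end{thm}

Less is known in the presence of hypotheses.
Soloviev~\cite{Sol} gave sufficient conditions for full coherence,\footnote{We use this term in Soloviev's sense. In~\cite{HugA} it refers instead to decidability of equality in the free category.} combining the triple-dual diagram with a cancellation property.
M\'ehats and Soloviev~\cite{MS} showed that the equations between canonical natural transformations in any closed category are axiomatized by some set of ``critical pairs''.
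The dependency problem is discussed by El Khoury, Soloviev, M\'ehats and Spivakovsky~\cite{EKSMS}.
These are the closest predecessors of this paper.
Soloviev also conjectured that the triple-dual diagram alone suffices for full coherence; Section~\ref{sec:basis} rules out every finite list of diagrams.

Several of our tools have antecedents.
The elimination step of Section~\ref{sec:elim} is a form of the Yoneda lemma.
Related arguments are used in~\cite{Pis} for certain second-order linear formulas and, at the level of provability, in~\cite{CGT} to turn axioms of low complexity into structural rules.
Here no restriction on the shape of the formulas is needed beyond balance.
The lower bound in Section~\ref{sec:complexity} uses the familiar connection between linear logic and commutative continuation monads; see~\cite{MT}.
The directed graphs of Section~\ref{sec:basis} are Lamarche's essential nets~\cite{Lam}.

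\section{Eliminating unknown objects}\label{sec:elim}

Everything in this section holds in both doctrines.
Since any list of entries can be represented by a single one, every way of using a hypothesis can be written as a single cut.

\begin{defi}
An \textbf{instance} in $\cF(\Phi)$ of a diagram $e,e'\in\cF(\Sigma)$ is a pair
\[ (c\circ\nm{e\sigma},\ c\circ\nm{e'\sigma}), \]
where $\sigma$ substitutes formulas for variables and $c\in\cF(\Phi,\rep{\Sigma\sigma})$.
\end{defi}

\begin{prop}\label{prop:inst}
Let $\equiv_E$ be the equivalence relation generated on each hom-set by the instances of members of $E$.
Then $(f,f')$ depends on $E$ if and only if $f\equiv_E f'$.
\end{prop}
\begin{proof}
An instance of a diagram commutes wherever the diagram does, which gives ``if''.

For the converse, instances are closed under permuting entries, composing with a fixed morphism, and factoring through a universal morphism, because each of these operations can be performed on $c$.
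So these operations descend to $\cF/{\equiv_E}$, which is therefore a model.
An assignment in this model is a substitution $\sigma$.
Taking $c=u_{\Sigma\sigma}$ shows that $e\sigma\equiv_E e'\sigma$ for each $(e,e')\in E$, so all of $E$ commutes there.
If $(f,f')$ depends on $E$, the identity assignment now gives $f\equiv_E f'$.
\end{proof}

Fix a sequent $\Phi$ and a balanced diagram $e,e'\in\cF(\Sigma)$.
We call the variables of $\Sigma$ \textbf{unknowns}.
After renaming them, we may assume that they occur neither in $\Phi$ nor in the formulas substituted for them in an instance.
We will break the morphism $c$ into pieces, for which we need the following generalization.

\begin{defi}
A \textbf{system} is a finite list $\bS=(\Theta_1,\dots,\Theta_k)$ of sequents in which each unknown $p$ occurs either not at all, or exactly once as $p$ and once as $p\D$.
\begin{itemize}
\item A \textbf{test} for $\bS$ is a morphism $t\in\cF(\Phi,\rep{\Theta_1},\dots,\rep{\Theta_k})$.
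\item A \textbf{solution} $s=(\sigma,b_1,\dots,b_k)$ of $\bS$ consists of a substitution $\sigma$ of unknown-free formulas for its unknowns, and morphisms $b_j\in\cF(\Theta_j\sigma)$.
\item The \textbf{value} of $t$ at $s$ is $t\cdot s=t\sigma\circ\nm{b_1}\circ\cdots\circ\nm{b_k}\in\cF(\Phi)$.
\end{itemize}
\end{defi}

\begin{exa}\label{ex:initial}
The empty system has exactly one solution $s$.
Its tests are the elements $t$ of $\cF(\Phi)$, and $t\cdot s=t$.

Let $\bS_0$ consist of the single sequent $\Theta=(\Phi,\rep\Sigma)$.
This is a system because $\Sigma$ is balanced.
It has tests $t_e=u_\Theta\circ\nm e$ and $t_{e'}=u_\Theta\circ\nm{e'}$, and
\[ t_e\cdot(\sigma,c)=c\circ\nm{e\sigma}. \]
Thus the instances of $(e,e')$ in $\cF(\Phi)$ are exactly the pairs $(t_e\cdot s,\,t_{e'}\cdot s)$ for solutions $s$ of $\bS_0$.
\end{exa}

\begin{defi}
A \textbf{reduction} $\rho:\bS\to\bS'$ of systems is one of the following.
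\begin{enumerate}
\item A \textbf{logical reduction} replaces a sequent of $\bS$ by the zero, one or two premises of a logical rule with that conclusion. The premises must be sequents, and an axiom $\vdash a\D,a$ may be used only when $a$ is not an unknown.
\item An \textbf{elimination} applies to two different members $(\Delta,x)$ and $\Xi[x\D]$ of $\bS$, where $x$ is a literal of an unknown and $x\D$ occurs at any depth. It deletes the first and replaces the second by $\Xi[\rep\Delta\D]$.
\end{enumerate}
\end{defi}

The result of an elimination is again a system, since $\rep\Delta\D$ has the same literals as $\Delta$.
In the closed doctrine, $\rep\Delta$ has the same sign as $x$, so the new formulas are polarized.

\begin{lem}\label{lem:term}
If $\bS$ has $N$ leaves and $m$ unknowns, then every sequence of reductions from $\bS$ has length at most $2N(m+1)+m$, and each system in it has at most $N$ leaves.
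\end{lem}
\begin{proof}
An elimination removes the leaves $x,x\D$ and adds one $\bot$.
Logical reductions add no leaves.
So each system has at most $N$ leaves, and hence at most $2N$ leaves and connectives together.
A logical reduction decreases the latter number, and there are at most $m$ eliminations.
\end{proof}

\begin{lem}\label{lem:sound}
A reduction $\rho:\bS\to\bS'$ induces a map $\rho_*$ from tests for $\bS$ to tests for $\bS'$, and a map $\rho^*$ from solutions of $\bS'$ to solutions of $\bS$, such that
\[ t\cdot\rho^*s'=\rho_*t\cdot s'. \]
\end{lem}
\begin{proof}
Suppose $\rho$ is logical, using a rule $\mathsf R$ with premises $\Lambda_1,\dots,\Lambda_i$ and conclusion $\Theta$.
Apply $\mathsf R$ to $u_{\Lambda_1},\dots,u_{\Lambda_i}$, carrying the entries $\rep{\Lambda_j}$ along in the contexts, and factor the result through $u_\Theta$.
This gives
\[ r\in\cF(\rep\Theta\D,\rep{\Lambda_1},\dots,\rep{\Lambda_i}). \]
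Since rules commute with composition in their contexts,
\[ r\sigma\circ\nm{b_1}\circ\cdots\circ\nm{b_i}=\nm{\mathsf R(b_1,\dots,b_i)} \]
for all $b_j\in\cF(\Lambda_j\sigma)$.
So we may put $\rho_*t=t\circ r$, and let $\rho^*$ apply $\mathsf R$ to the relevant components of a solution.

Suppose $\rho$ is an elimination, and write $D=\rep\Delta$.
The variable of $x$ does not occur in $\Delta$.
Thus $t[D/x]$ has the entries $\rep{\Delta,D}$ and $\rep{\Xi[D\D]}$, and its other entries are those of $t$.
We remove the first of these by putting
\[ \rho_*t=t[D/x]\circ\nm{u_\Delta}. \]
Given a solution $s'$ with substitution $\sigma'$, define $\rho^*s'$ by extending $\sigma'$ with $x\mapsto D\sigma'$, solving $(\Delta,x)$ by $u_{\Delta\sigma'}$, and keeping the other components.
The two sides of the required equation are then the same composite.
\end{proof}

Not every solution has the form $\rho^*s'$.
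The main point is that tests cannot detect this.

\begin{lem}\label{lem:complete}
Let $s$ be a solution of a nonempty system $\bS$ that has at least one test.
There are a reduction $\rho:\bS\to\bS'$ and a solution $s'$ of $\bS'$ such that $t\cdot s=t\cdot\rho^*s'$ for every test $t$.
\end{lem}
\begin{proof}
Write $s=(\sigma,b_1,\dots,b_k)$.
Suppose first that no entry of $\Theta_1$ is a literal of an unknown.
Then each entry of $\Theta_1\sigma$ has the same outermost symbol as the corresponding entry of $\Theta_1$.
So the last rule in a normal derivation of $b_1$ is the image under $\sigma$ of a rule with conclusion $\Theta_1$.
This rule gives a logical reduction $\rho$, and the derivations of its premises give a solution $s'$ with $\rho^*s'=s$.

Otherwise $\Theta_1=(\Delta,x)$, with $x$ a literal of an unknown.
We claim that $x\D$ does not occur in $\Delta$.
In a normal derivation of a test, the only two occurrences of this unknown must come from one axiom.
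If $x\D$ occurred in $\Delta$, they would lie in different factors of a tensor in $\rep{\Delta,x}$.
The rule introducing that tensor would put them in different premises, which is impossible.

Thus $x\D$ lies in another sequent, say $\Theta_2=\Xi[x\D]$.
Let $\rho$ be the corresponding elimination.
Write $\bar\Delta$ and $\bar\Xi[-]$ for the results of applying $\sigma$ to all the other unknowns, and put $A=x\sigma$ and $D=\rep{\bar\Delta}$.
By universality, $b_1\in\cF(\bar\Delta,A)$ factors as
\[ b_1=h\circ u_{\bar\Delta},\qquad h\in\cF(D\D,A). \]
Acting by $h$ on $b_2\in\cF(\bar\Xi[A\D])$ gives $b_2'\in\cF(\bar\Xi[D\D])$.
Let $s'$ consist of the restriction of $\sigma$ and the morphisms $b_2',b_3,\dots,b_k$.

Now let $t$ be any test.
Apply $\sigma$ to its other unknowns and compose with $\nm{b_3},\dots,\nm{b_k}$, obtaining
\[ \bar t\in\cF\big(\Phi,\rep{\bar\Delta,x},\rep{\bar\Xi[x\D]}\big). \]
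The remaining unknown occurs exactly twice here.
So by Lemma~\ref{lem:nat} there is a morphism
\[ v\in\cF\big(\Phi,\rep{\bar\Delta,D},\rep{\bar\Xi[A\D]}\big) \]
that is obtained both from $\bar t[A/x]$, by acting inside $\rep{\bar\Delta,A}$, and from $\bar t[D/x]$, by acting inside $\rep{\bar\Xi[D\D]}$.
Compose $v$ with $\nm{u_{\bar\Delta}}$ and $\nm{b_2}$, and in each description move the action of $h$ across the cut.
This gives
\[ \bar t[A/x]\circ\nm{b_1}\circ\nm{b_2}
 \;=\; v\circ\nm{u_{\bar\Delta}}\circ\nm{b_2}
 \;=\; \bar t[D/x]\circ\nm{u_{\bar\Delta}}\circ\nm{b_2'}. \]
The left side is $t\cdot s$ and the right side is $t\cdot\rho^*s'$.
\end{proof}

Call a sequence of reductions ending in the empty system a \textbf{run}.
For a run $\pi$, let $\pi_*$ and $\pi^*$ be the composites of the maps of Lemma~\ref{lem:sound}.

\begin{thm}\label{thm:runs}
The instances of $(e,e')$ in $\cF(\Phi)$ are exactly the pairs $(\pi_*t_e,\pi_*t_{e'})$, where $\pi$ ranges over the finitely many runs from $\bS_0$.
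\end{thm}
\begin{proof}
Each system has finitely many reductions, so by Lemma~\ref{lem:term} there are finitely many runs.
Given a run $\pi$, let $s$ be the image under $\pi^*$ of the solution of the empty system.
By Lemma~\ref{lem:sound}, $\pi_*t=t\cdot s$ for all $t$.
So the displayed pair is an instance, by Example~\ref{ex:initial}.

Conversely, let $s$ be a solution of $\bS_0$.
Every system reached from $\bS_0$ has a test, namely the image of $t_e$.
We can therefore apply Lemma~\ref{lem:complete} repeatedly, and by Lemma~\ref{lem:term} we reach the empty system.
By Lemma~\ref{lem:sound}, the resulting run satisfies $t\cdot s=\pi_*t$ for all $t$, and in particular for both $t_e$ and $t_{e'}$.
\end{proof}

This also bounds the objects at which a hypothesis needs to be used.

\begin{cor}
If $\Sigma$ has $m$ variables and $(\Phi,\rep\Sigma)$ has $N$ leaves, then every instance in $\cF(\Phi)$ arises from a substitution whose values have at most $N(3^m-1)/2$ leaves in total.
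\end{cor}
\begin{proof}
Use the solution given by a run.
Let $N_i$ count the leaves in the values of the last $i$ unknowns eliminated.
Each $\rep\Delta$ has at most $N$ leaves and contains each remaining unknown at most twice.
Hence $N_0=0$ and $N_i\le 3N_{i-1}+N$.
\end{proof}

\section{The complexity of dependency}\label{sec:complexity}

The substitutions just described may be exponentially large, but a run never writes them down.
We assume that diagrams are given as pairs of derivations.

\begin{thm}\label{thm:main}
For closed categories, and for $*$-autonomous categories, the following problem is decidable in polynomial space: given a finite set $E$ of balanced diagrams and an arbitrary diagram $(f,f')$, does $(f,f')$ depend on $E$?
\end{thm}
\begin{proof}
We store canonical maps as normal derivations, whose size is polynomial in that of their conclusions.
Normalization takes polynomial space: expanding identities is polynomial, and no step of multiplicative cut elimination increases the number of rules.

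By Lemma~\ref{lem:term}, a run has polynomial length, and all the tests along it have conclusions of polynomial size.
Each map $\rho_*$ consists of at most one substitution and one cut against an explicit derivation of polynomial size.
Normalizing after each reduction, we can therefore compute $\pi_*t_e$ and $\pi_*t_{e'}$ in polynomial space.

Now consider the following nondeterministic procedure, which stores one morphism $g$, initially $f$.
If $g=f'$ in $\cF$, accept.
Otherwise guess a member of $E$, an ordering $(e,e')$ of its two sides, and a run $\pi$.
Check that $g=\pi_*t_e$ in $\cF$, replace $g$ by $\pi_*t_{e'}$, and repeat.
By Proposition~\ref{prop:inst} and Theorem~\ref{thm:runs}, the procedure can accept exactly when $(f,f')$ depends on $E$.
Equality in $\cF$ is decidable in polynomial space, so the whole procedure uses polynomial space.
Savitch's theorem makes it deterministic.
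\end{proof}

\begin{cor}
It is decidable whether two finite sets of balanced diagrams define the same class of closed categories, or of $*$-autonomous categories.\qed
\end{cor}

\begin{prop}\label{prop:hard}
The problem of Theorem~\ref{thm:main} is \PS-complete in both doctrines, even for a fixed $E$.
\end{prop}
\begin{proof}
In the classical doctrine, take $E=\emptyset$ and use Theorem~\ref{thm:HH}.

In the closed doctrine we use linear $\lambda$-notation.
Fix a constant $R$ and write $\neg A=A\lto R$.
Let $E$ consist of the balanced diagram
\begin{equation}\label{eq:comm}
F(\lambda a.\,G(\lambda b.\,H(a\otimes b)))\;=\;G(\lambda b.\,F(\lambda a.\,H(a\otimes b))),
\end{equation}
where $F:\neg\neg p$, $G:\neg\neg q$ and $H:\neg(p\otimes q)$.
Translate atom-free classical formulas by
\[ 1^\circ=R,\quad \bot^\circ=I,\quad (K\parr L)^\circ=K^\circ\otimes L^\circ,\quad
(K\otimes L)^\circ=\neg(\neg K^\circ\otimes\neg L^\circ). \]
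A normal derivation $f$ of $K_1,\dots,K_n$ translates in polynomial time to a term $f^\circ$ of type $R$ with free variables of types $K_1^\circ,\dots,K_n^\circ$.
The $1$-rule becomes a variable.
The $\bot$- and $\parr$-rules become $\mathsf{let}$-bindings for $I$ and $\otimes$.
The $\otimes$-rule applied to $f,g$ becomes $w\big((\lambda a.f^\circ)\otimes(\lambda b.g^\circ)\big)$, with $w$ a new variable.

We claim that $f=f'$ in the classical $\cF$ if and only if $(f^\circ,f'^\circ)$ depends on $E$.
For ``only if'' it suffices to consider permutations of rules.
A permutation involving a $\bot$- or $\parr$-rule moves a $\mathsf{let}$-binding, and this is valid in every closed category.
A permutation of two $\otimes$-rules has, up to the order of tensor factors, the form
\[ w\big((\lambda a.\,w'((\lambda b.M)\otimes Q'))\otimes Q\big)
 = w'\big((\lambda b.\,w((\lambda a.M)\otimes Q))\otimes Q'\big), \]
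where $a,b$ are not free in $Q,Q'$.
This is~\eqref{eq:comm} with $F=\lambda\varphi.\,w(\varphi\otimes Q)$ and $G=\lambda\varphi.\,w'(\varphi\otimes Q')$.

For ``if'', interpret $R$ as the dualizing object of a $*$-autonomous category.
The maps $p\to\neg\neg p$ and $q\to\neg\neg q$ are then invertible.
The two sides of~\eqref{eq:comm} agree after composing with them, so~\eqref{eq:comm} commutes.
By induction on derivations, the canonical isomorphisms $K^\circ\cong K\D$ identify $f^\circ$ with $f$ and $f'^\circ$ with $f'$.
Hence $f=f'$ in every $*$-autonomous category.
\end{proof}

\begin{rem}
The lower bound for closed categories uses one constant, and we have not determined the exact complexity without constants.
Our upper bound uses the balance of the hypotheses through Lemma~\ref{lem:nat}.
It says nothing about hypotheses with repeated variables, such as the assertion that the symmetry of $p\otimes p$ is the identity.
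\end{rem}

\section{Full coherence has no finite basis}\label{sec:basis}

In this section diagrams have no constants, and we work in the classical doctrine.
An instance of a small diagram can change a linking at arbitrarily many sources, since many paths may pass through one $\bot$ of the hypothesis.
We therefore count targets instead.

\begin{defi}
The \textbf{distance} $d(\ell,\ell')$ between two linkings on the same sequent is the cardinality of the set
\[ \{(\ell u,\ell'u) \mid u\text{ is a source and }\ell u\ne\ell'u\}. \]
\end{defi}

\begin{lem}\label{lem:dist}
For path composition with any linking $m$, we have $d(m\circ\ell,m\circ\ell')\le d(\ell,\ell')$.
\end{lem}
\begin{proof}
Suppose the composites differ at $u$.
The two paths from $u$ coincide until they first reach a source $v$ with $\ell v\ne\ell'v$.
The end of the first path is then determined by $\ell v$, and the end of the second by $\ell'v$.
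So the pairs counted on the left are images, under a fixed function, of pairs counted on the right.
\end{proof}

For $r\ge1$, let $E_r$ be the set of all balanced diagrams whose sequent has at most $r$ occurrences of $\bot$.

\begin{prop}\label{prop:chain}
If $(f,f')$ depends on $E_r$, then any linkings of $f$ and $f'$ are joined by a sequence of linkings in which successive distances are at most $r$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:inst} and Theorem~\ref{thm:hughes}(1), it suffices to find linkings at distance at most $r$ for the two sides of an instance of any $(e,e')\in E_r$.

For each variable $p$, fix a normal derivation and a linking of the identity of $p\sigma$.
Insert these in place of the axioms in normal derivations of $e$ and $e'$.
The resulting linkings of $e\sigma$ and $e'\sigma$ agree on all sources inside the substituted formulas, so they differ on at most $r$ sources.
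Passing to $\nm{e\sigma}$ and $\nm{e'\sigma}$ adds one $\bot$, which we send to the same target on both sides.
Now compose with a linking of $c$, using Theorem~\ref{thm:hughes}(2) and Lemma~\ref{lem:dist}.
\end{proof}

To find linkings that are far apart, consider a linking $\ell$ on a sequent of polarized formulas.
Define a directed graph $G(\ell)$ on the occurrences of subformulas, with the following edges:
\begin{itemize}
\item from each positive occurrence to its parent, if it has one;
\item from each negative occurrence to its negative children;
\item from each source $u$ to $\ell u$.
\end{itemize}
The \textbf{root} is the positive entry of the sequent; it is the only vertex with no outgoing edge.
A \textbf{binder} is a positive $\parr$, and its negative child is its \textbf{bound vertex}.
We say that $w$ \textbf{dominates} $v$ if every path from $v$ to the root passes through $w$.
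The following is the easy direction of Lamarche's criterion~\cite{Lam}.

\begin{lem}\label{lem:dom}
The graph $G(\ell)$ is acyclic, and each binder dominates its bound vertex.
\end{lem}
\begin{proof}
Induct on a normal derivation giving $\ell$.
The claim is clear for rules without premises.
A $\bot$-rule or a negative $\parr$-rule adds a vertex with no incoming edges.
A positive $\parr$-rule adds a new root, which dominates everything and is reached only through the old root.
A $\otimes$-rule joins two disjoint graphs through a new vertex, which is either a new root or leads from the root of one graph into the other.
This creates no cycle, and a path from either graph to the root of the conclusion passes through the root of that graph before leaving it.
\end{proof}

Write $v<w$ if there is a nonempty path from $v$ to $w$.
Every vertex has a path to the root, so if $w\neq v$ dominates $v$ then $v<w$.
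We will use two further facts.
\begin{enumerate}
\item[(D1)] If $w$ dominates $v$, and some path from $v$ to $v'$ avoids $w$, then $w$ dominates $v'$.
\item[(D2)] If two vertices dominate $v$, then one of them dominates the other.
\end{enumerate}
The first is immediate.
For the second, follow a path from $v$ until it first meets one of the two vertices, and apply (D1).

\begin{exa}\label{ex:family}
For $n\ge1$, let $\Phi_n$ be the closed sequent with conclusion $I$ and hypotheses
\begin{align*}
k&:\big((z_1^*\otimes\cdots\otimes z_n^*)\lto w\big)^*, &
g&: y^*\lto (w\otimes p_1\otimes\cdots\otimes p_n),\\
k'&:(y^*\lto q_0)^*, &
g_j&:(z_j\lto q_j)\lto (q_{j-1}\otimes p_j^*)\qquad(1\le j\le n).
\end{align*}
Here $q_n$ stands for $I$, and the other letters in the types are distinct variables.
The sequent is balanced.

We define two canonical maps of this type.
A term variable of atomic type is named after its type, and the term $q_n$ is the canonical element of $I$.
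For $M$ of type $I$, we write $M\cdot M'$ for the action of $M$ on $M'$ by the unit isomorphism.
The first map is $f_n=k(\lambda(a_1,\dots,a_n).\,L_n)$, where
\begin{align*}
L_j&=\letin{(q_{j-1},d_j)}{g_j(\lambda z_j.\,a_jz_j\cdot q_j)}L_{j-1}\qquad(1\le j\le n),\\
L_0&=\letin{(w,p_1,\dots,p_n)}{g(\lambda y.\,k'(\lambda a.\,ay\cdot q_0))}d_1p_1\cdots d_np_n\cdot w.
\end{align*}
The second is $f_n'=k'(\lambda a.\,\letin{(w,p_1,\dots,p_n)}{g(a)}M_0)$, where
\begin{align*}
M_{j-1}&=\letin{(q_{j-1},d_j)}{g_j(\lambda z_j.\,M_j)}d_jp_j\cdot q_{j-1}\qquad(1\le j\le n),\\
M_n&=k(\lambda(a_1,\dots,a_n).\,a_1z_1\cdots a_nz_n\cdot w).
\end{align*}
\end{exa}

The binders of $\Phi_n$ are the argument types of $k,k',g,g_j$, which we call $\kappa,\kappa',\gamma,\gamma_j$ respectively.
Let $\alpha_j$, $\alpha$ and $\delta_j$ be the unit leaves of $z_j^*$ in $k$, of $y^*$ in $k'$, and of $p_j^*$ in $g_j$ respectively.

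Since $\Phi_n$ is balanced, all its linkings agree on literals.
Following the formula trees and the links between literals, we find in every $G(\ell)$ paths
\begin{equation}\label{eq:paths}
\gamma_n\rightsquigarrow\cdots\rightsquigarrow\gamma_1\rightsquigarrow\kappa',\qquad
\gamma\rightsquigarrow\kappa,\qquad
\gamma\rightsquigarrow\delta_j,\qquad
\gamma_j\rightsquigarrow\delta_j,
\end{equation}
which meet no binders other than those shown.
The first uses the links on $q_{n-1},\dots,q_0$, the second that on $w$, the third that on $p_j$, and the fourth no link.
There are also paths meeting no binders from the bound vertices of $\kappa$ and $\gamma_j$ to $\alpha_j$, and from those of $\kappa'$ and $\gamma$ to $\alpha$.
By Lemma~\ref{lem:dom} and (D1),
\begin{equation}\label{eq:dom}
\kappa\text{ and }\gamma_j\text{ dominate }\alpha_j,\qquad
\kappa'\text{ and }\gamma\text{ dominate }\alpha.
\end{equation}

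\begin{lem}\label{lem:gap}
Every linking on $\Phi_n$ satisfies exactly one of $\kappa'<\kappa$ and $\kappa<\kappa'$.
If $\ell$ satisfies the first and $\ell'$ the second, then $d(\ell,\ell')\ge n$.
\end{lem}
\begin{proof}
Fix $j$.
By~\eqref{eq:dom} and (D2), one of $\kappa,\gamma_j$ dominates the other.
If $\kappa$ dominates $\gamma_j$, then it dominates $\kappa'$ by~\eqref{eq:paths} and (D1), so $\kappa'<\kappa$.
If $\gamma_j$ dominates $\kappa$, then $\kappa<\gamma_j<\kappa'$.
Together with acyclicity, this proves the first claim.
It also shows that $\kappa$ dominates every $\gamma_j$ in $G(\ell)$, and none of them in $G(\ell')$.

We now work in $G(\ell)$.
By~\eqref{eq:dom} and (D2), one of $\kappa',\gamma$ dominates the other.
If $\kappa'$ dominated $\gamma$, it would dominate $\kappa$ by~\eqref{eq:paths} and (D1), contrary to $\kappa'<\kappa$.
So $\kappa'<\gamma$, and hence
\[ \gamma_i<\kappa'<\gamma<\delta_j\qquad\text{for all }i,j. \]
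Thus $\gamma_i$ does not dominate $\delta_j$.
For $i\ne j$ the path $\gamma_j\rightsquigarrow\delta_j$ avoids $\gamma_i$, so by (D1) $\gamma_i$ does not dominate $\gamma_j$.
By (D2), no vertex is dominated by two different $\gamma_j$.

For each $j$, choose a path from $\alpha_j$ to $\gamma_j$ in $G(\ell)$.
Its vertices are all dominated by $\gamma_j$, and it avoids $\kappa$ because $\gamma_j<\kappa$.
If it were also a path in $G(\ell')$, then $\kappa$ would dominate $\gamma_j$ there, by~\eqref{eq:dom} and (D1).
So it contains an edge $u_j\to\ell u_j$ with $\ell u_j\ne\ell'u_j$.
Since $\ell u_j$ is dominated by $\gamma_j$ in $G(\ell)$, the targets $\ell u_1,\dots,\ell u_n$ are distinct.
\end{proof}

\begin{thm}\label{thm:basis}
If $n>r\ge1$, there is a $*$-autonomous category in which every diagram of $E_r$ commutes, but the closed diagram $(f_n,f_n')$ does not.
\end{thm}
\begin{proof}
The map $f_n$ has a normal derivation whose last rule introduces the type of $k$.
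One premise is $\vdash\bot,1$, and the other has root $\kappa$ and contains all the remaining hypotheses.
A linking of this derivation satisfies $\kappa'<\kappa$.
In the same way, $f_n'$ has a linking with $\kappa<\kappa'$.
By Lemma~\ref{lem:gap}, any sequence of linkings joining these two has a step of distance at least $n$.
By Proposition~\ref{prop:chain}, $(f_n,f_n')$ does not depend on $E_r$.
\end{proof}

\begin{cor}\label{cor:basis}
Among closed categories, and among $*$-autonomous categories, full coherence is not equivalent to the commutativity of any finite set of diagrams, balanced or not.
More generally, it is not expressed by any first-order sentence.
\end{cor}
\begin{proof}
Categories of either kind, with chosen structure, are the models of a first-order theory.
The commutativity of a diagram is a sentence in its language.
If one sentence expressed full coherence, then by compactness it would follow from finitely many balanced diagrams.
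These all lie in some $E_r$.
The category of Theorem~\ref{thm:basis} satisfies them and is not fully coherent, whether we regard it as $*$-autonomous or merely as closed.
\end{proof}

\end{document}
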